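\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\cU}{\mathcal U}
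\newcommand{\fA}{\mathfrak A}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fG}{\mathfrak G}
\allowdisplaybreaks

\begin{document}

\title[Selflessness over the bicentralizer]{Selflessness over the bicentralizer \\ and freeness in operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every W$^*$-probability space $(M,\varphi)$ with no type ${\rm I}$ summand is selfless with amalgamation over its bicentralizer, and over no smaller algebra. More generally, we characterize the subalgebras over which $(M,\varphi)$ is selfless. We show that freeness can then always be achieved in operator norm, by unitaries that are almost fixed in norm by the modular group. This applies, without amalgamation, to every faithful normal state on a type ${\rm III_1}$ factor.
\end{abstract}

\maketitle

\section{Introduction}

Selflessness, a notion due to Robert \cite{Ro23}, asks that a noncommutative probability space be free from a second copy of itself inside an ultrapower. Building on the free independence theorems of Popa \cite{Po95} and Houdayer--Isono \cite{HI14}, Houdayer and Marrakchi \cite[Theorem A]{HM25} proved that a diffuse separable W$^*$-probability space $(M,\varphi)$ is selfless exactly when its bicentralizer $\rB(M,\varphi)$ is trivial. They later solved Connes' bicentralizer problem \cite{HM26} (see \cite{OA26, Zh26} for other proofs). The list of these spaces is therefore known: type ${\rm II_1}$ factors with their trace, type ${\rm III}_\lambda$ factors with a $\frac{2\pi}{|\log \lambda|}$-periodic state, and type ${\rm III_1}$ factors with any faithful normal state.

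The same spaces are selfless as C$^*$-probability spaces, by Robert \cite{Ro26} in type ${\rm II_1}$ and by Ozawa \cite{Oz25} in type ${\rm III}$. However, C$^*$-selflessness does not see the modular group. For instance, it holds in type ${\rm III_0}$, where W$^*$-selflessness always fails.

In this paper, we extend the theorem of Houdayer--Marrakchi to spaces with an arbitrary bicentralizer, and we strengthen its conclusion to a property that contains both forms of selflessness. No separability or factoriality is assumed.

We use the terminology of \cite{HM25}. Thus, in a W$^*$-\emph{probability space} the state is faithful and normal, and an \emph{inclusion} of such spaces comes with a state-preserving conditional expectation. Fix an inclusion $(D,\varphi) \subset (M,\varphi)$ with expectation $\rE : M \to D$. For a W$^*$-probability space $(N,\psi)$, put
$$M_N = (M,\rE) \ast_D (D \ovt N, \mathrm{id} \otimes \psi),$$
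and keep the letters $\rE$ and $\varphi = \varphi \circ \rE$ for the canonical expectation and state on $M_N$. We call $M \subset M_N$ \emph{existentially closed over $D$} if, for some ultrafilter $\cU$, the diagonal inclusion into the Ocneanu ultrapower factors as
$$(M,\varphi) \subset (M_N,\varphi) \subset (M,\varphi)^{\cU} \quad \text{with} \quad \rE^{\cU}|_{M_N} = \rE.$$
When this holds for $(N,\psi) = (\rL(\Z),\tau_\Z)$, we call $(M,\varphi)$ \emph{selfless over $D$}. We denote by $u$ the canonical Haar unitary of $\rL(\Z)$. Note that $M$ and $uMu^*$ generate a copy of $M \ast_D M$.

A bounded net $(x_i)$ in $M$ is \emph{centralizing} if $\|x_i\varphi - \varphi x_i\| \to 0$. It is \emph{$D$-centralizing} if moreover $\|x_i d - d x_i\|_\varphi \to 0$ for all $d \in D$. We define the \emph{bicentralizer} $\rB(M,\rE)$ as the set of $x \in M$ such that $\|w_i x - x w_i\|_\varphi \to 0$ for every $D$-centralizing net of unitaries $(w_i)$. For $D = \C1$, this is Connes' bicentralizer $\rB(M,\varphi)$. Finally, $\rE$ is \emph{asymptotically diffuse} if some $D$-centralizing net of unitaries $(w_i)$ satisfies $\rE(x w_i y) \to 0$ $\ast$-strongly for all $x,y \in M$.

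Our main result is the following.

\begin{letterthm}\label{thm-main}
For any inclusion $(D,\varphi) \subset (M,\varphi)$ of $\mathrm W^*$-probability spaces, the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $(M,\varphi)$ is selfless over $D$.
\item $M \subset M_N$ is existentially closed over $D$ for some $(N,\psi)$ with $N \neq \C1$.
\item $\rE$ is asymptotically diffuse and $\rB(M,\rE) = D$.
\item There is a net of unitaries $u_i \in M$, entire analytic for $\sigma^\varphi$, such that
$$\lim_i \|\sigma_z^\varphi(u_i) - u_i\| = 0$$
uniformly for $z$ in compact subsets of $\C$, and such that
$$\lim_i \|P(u_i)\| = \|P(u)\| \quad \text{and} \quad \lim_i \|\rE(P(u_i)) - \rE(P(u))\| = 0$$
for every noncommutative $\ast$-polynomial $P$ with coefficients in $M$.
\end{enumerate}
\end{letterthm}

All the norms in (iv) are operator norms, and the coefficients of $P$ need not be norm continuous under $\sigma^\varphi$. The last two limits say that $M$ is existentially closed in the reduced C$^*$-algebraic free product $M \ast_D (D \otimes \mathrm C(\mathbb T))$, which is the kind of relative selflessness studied in \cite{GJKPR26}. When $\varphi$ is a trace, the implication $(\rm iii) \Rightarrow (\rm i)$ is close to Popa's amalgamated independence theorem \cite{Po13}. If moreover $D = \C1$, then (iv) is Robert's theorem \cite{Ro26} for type ${\rm II_1}$ factors.

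Our second result identifies the smallest possible amalgam.

\begin{letterthm}\label{thm-bicentralizer}
A $\mathrm W^*$-probability space $(M,\varphi)$ is selfless over $\rB(M,\varphi)$ if and only if $M$ has no type ${\rm I}$ direct summand. Moreover, every subalgebra over which $(M,\varphi)$ is selfless contains $\rB(M,\varphi)$.
\end{letterthm}

This covers all faithful normal states on factors of type ${\rm II_1}$, ${\rm II_\infty}$ and ${\rm III}_\lambda$ with $0 \leq \lambda \leq 1$. A trivial bicentralizer forces $M$ to be a factor, so for $D = \C1$, Theorems \ref{thm-main} and \ref{thm-bicentralizer} give back \cite[Theorem A]{HM25}, without separability and with the additional condition (iv). In type ${\rm III}$, that condition reads as follows.

\begin{lettercor}\label{cor}
Let $(M,\varphi)$ be either a type ${\rm III_1}$ factor with any faithful normal state, or a type ${\rm III}_\lambda$ factor, $0 < \lambda < 1$, with a $\frac{2\pi}{|\log\lambda|}$-periodic faithful normal state. Then {\rm (iv)} holds with $D = \C1$. Consequently, for every finite set $F \subset M$, every $n \geq 1$ and every $\varepsilon > 0$, there is a unitary $v \in M$ such that $e^{-\varepsilon}\varphi \leq v\varphi v^* \leq e^{\varepsilon}\varphi$ and
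$$\Big\| \frac1n \sum_{k=1}^n v^k x v^{-k} - \varphi(x)1 \Big\| \leq \frac{4}{\sqrt n}\, \|x - \varphi(x)1\| \qquad (x \in F).$$
In the type ${\rm III}_\lambda$ case, the unitaries $u_i$ and $v$ can be chosen in $M_\varphi$.
\end{lettercor}

In type ${\rm III_1}$, this upgrades Haagerup's averaging characterization of a trivial bicentralizer \cite{Ha85} from the weak topology to the norm topology. In type ${\rm III}_\lambda$, it shows that the infinite index inclusion $M_\varphi \subset M$ is selfless in the sense of \cite{HKEPR25} and has the relative Dixmier property. By contrast, an inclusion of separable type ${\rm II_1}$ factors with the relative Dixmier property has finite index \cite{Po99}.

The control of the modular group comes from the next inequality. It says that a positive contraction that is small for $\varphi$ lies below a small element with spectrum in $[-1,1]$ for $\sigma^\varphi$.

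\begin{letterthm}\label{thm-domination}
Let $(M,\varphi)$ be a $\mathrm W^*$-probability space, let $y \in M$ with $0 \leq y \leq 1$, and let $n \geq 1$ be an integer. There is $a \in M_+$ such that
$$y \leq \int_\R \frac{1 - \cos t}{\pi t^2}\, \sigma_t^\varphi(a)\, dt \quad \text{and} \quad \varphi(a) \leq (4n+2)\varphi(y) + 48 e^{-n/2}.$$
\end{letterthm}

The proof of Theorem \ref{thm-main} has two parts. We first obtain freeness in moments from Haagerup's convexity argument \cite{Ha85} and a central limit theorem in the style of Speicher \cite{Sp92}. This does not use \cite{Po95, HI14}. We then lift freeness through the ideal of $\ast$-strongly null sequences. This strategy is Robert's in the tracial case \cite{Ro26}, and the use of Toeplitz relations to prove selflessness is due to Ozawa \cite{Oz25}. Where \cite{Ro26} relies on strict comparison, we correct the lift by a small element of the free product itself, and we repeat this infinitely many times. Completeness has also been used to derive norm statements from asymptotic freeness for tracial W$^*$-bundles \cite{JRW26}. The solution of the bicentralizer problem is needed only for Theorem \ref{thm-bicentralizer} and Corollary \ref{cor}.

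\section{Proof of Theorem \ref{thm-domination}}

Throughout the paper, $M$ acts in standard form on $\rL^2(M)$. We denote by $\xi$ the vector of the positive cone that implements $\varphi$, by $J$ and $\Delta$ the modular objects, and we write $\zeta x = Jx^*J\zeta$. We put $\sigma = \sigma^\varphi$ and $\sigma_h = \int h(t)\sigma_t\, dt$ for $h \in \rL^1(\R)$. The Fej\'er kernel $\Phi(t) = \frac{1-\cos t}{\pi t^2}$ is a probability density with Fourier transform $\widehat\Phi(s) = \max(1-|s|,0)$.

\begin{proof}[Proof of Theorem \ref{thm-domination}]
Put $C = e^{n/2}$. Let $\omega$ be a normal state, let $\eta$ be its vector in the positive cone, and put $\omega' = \omega\circ\sigma_\Phi$. For $m \in \Z$, define
$$\eta_m = \widehat\Phi(m - \log\Delta)\eta = \int_\R \Phi(t) e^{\ri mt}\Delta^{-\ri t}\eta\, dt.$$
Then $\eta = \sum_m \eta_m$, and $J\eta_m = \eta_{-m}$ because $J\eta = \eta$. The functions $e^{\ri mt}$ are orthonormal in $\rL^2(\R,\Phi(t)dt)$, so Bessel's inequality gives
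\begin{equation}\label{eq-bessel}
\sum_m \|x\eta_m\|^2 \leq \int_\R \Phi(t)\|x\Delta^{-\ri t}\eta\|^2\, dt = \omega'(x^*x) \qquad (x \in M).
\end{equation}

Let $\rho$ be the positive part of $\omega' - C\varphi$, let $p$ be its support, and let $\zeta \in \rL^2(M)$ implement $\rho$. Since $\rho(1) = \omega'(p) - C\varphi(p)$, we have $\varphi(p) \leq 1/C$ and $\|\zeta\|^2 \leq \omega'(p)$. As $\omega' \leq C\varphi + \rho$, the map $(\sqrt C x\xi, x\zeta) \mapsto (x\eta_m)_m$ is an $M$-linear contraction by \eqref{eq-bessel}. Extending it by zero on the orthogonal complement of its domain, we obtain
$$\eta_m = \sqrt C\, b_m\xi + \zeta_m, \quad \text{where } b_m \in M', \ \|b_m\| \leq 1, \ \sum_m\|\zeta_m\|^2 \leq \omega'(p).$$
Apply the spectral projection $1_{(0,e^{m+1}]}(\Delta)$, which fixes $\eta_m$. Since $\|\Delta^{-1/2}b_m\xi\| = \|b_m^*\xi\| \leq 1$, we get $\|\eta_m\| \leq \sqrt C e^{(m+1)/2} + \|\zeta_m\|$. At each point of $\R$, at most two of the functions $\widehat\Phi(m-\cdot)$ are nonzero. Hence
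$$\Big\|\sum_{|m|>n}\eta_m\Big\|^2 \leq 2\sum_{|m|>n}\|\eta_m\|^2 = 4\sum_{m<-n}\|\eta_m\|^2 \leq 16Ce^{-n} + 8\omega'(p).$$
By \eqref{eq-bessel}, we also have $\|y^{1/2}\sum_{|m|\leq n}\eta_m\|^2 \leq (2n+1)\omega'(y)$. Therefore
\begin{equation}\label{eq-state}
\omega(y) = \|y^{1/2}\eta\|^2 \leq \omega\big(\sigma_\Phi((4n+2)y + 16p + 32/C)\big).
\end{equation}

Consider the elements $a = (4n+2)y + 16p + 32/C$, where now $p$ is any positive contraction with $\varphi(p) \leq 1/C$. They all satisfy the required bound on $\varphi(a)$. The corresponding elements $\sigma_\Phi(a) - y$ form a $\sigma$-weakly compact convex set. By \eqref{eq-state}, no normal state is strictly negative on this whole set. By the Hahn--Banach theorem, the set meets $M_+$.
\end{proof}

We use Theorem \ref{thm-domination} through the following lemma. Call a bounded net \emph{null} if it tends to $0$ $\ast$-strongly, and let $\fI \subset \ell^\infty(\N,M)$ be the C$^*$-algebra of null sequences. Maps on $M$ are applied to sequences coordinatewise. For $0 < \kappa \leq 1$, consider the convex set
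$$\fG_\kappa = \{ g \in 1 + \fI : 0 \leq g \leq 1 \text{ and } \|\sigma_t(g) - g\| \leq \kappa|t| \text{ for all } t \in \R\}$$
and the probability density $h_\kappa(t) = \frac{\kappa}{\pi(1+\kappa^2t^2)}$. We have $|h_\kappa'| \leq \kappa h_\kappa$ and $\Phi \leq 3\kappa^{-1}h_\kappa$.

\begin{lem}\label{lem-unit}
There is a net $(g_\lambda)$ in $\fG_\kappa$ such that $\|g_\lambda x\| \to 0$ for all $x \in \fI$.
\end{lem}

\begin{proof}
It suffices to find, for a positive contraction $y = (y_\nu) \in \fI$ and $\varepsilon > 0$, an element $g \in \fG_\kappa$ with $\|gyg\| \leq \varepsilon$. Theorem \ref{thm-domination} gives $a_\nu \in M_+$ with $y_\nu \leq \sigma_\Phi(a_\nu)$ and $\varphi(a_\nu) \to 0$. Put $b_\nu = 3\kappa^{-1}\sigma_{h_\kappa}(a_\nu)$. Then
$$y_\nu \leq b_\nu, \qquad \varphi(b_\nu) \to 0, \qquad e^{-\kappa|t|}b_\nu \leq \sigma_t(b_\nu) \leq e^{\kappa|t|}b_\nu.$$
Set $g_\nu = \varepsilon(\varepsilon + b_\nu)^{-1}$. We have $g_\nu y_\nu g_\nu \leq g_\nu b_\nu g_\nu \leq \varepsilon$ and $\varphi(1-g_\nu) \leq \varphi(b_\nu)/\varepsilon \to 0$. Inversion reverses the operator order, and $s \mapsto \varepsilon(\varepsilon + e^s b)^{-1}$ is $1$-Lipschitz for every scalar $b \geq 0$. Thus $\|\sigma_t(g_\nu) - g_\nu\| \leq \kappa|t|$.
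\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\subsection{Background}

A bounded net $(x_i)$ is centralizing if and only if $\|x_i\xi - \xi x_i\| \to 0$ (see \cite{Ha85}). Since $\xi x_i = \Delta^{1/2}x_i\xi$, the net $(\sigma_t(x_i) - x_i)$ is then null for each $t$. Null nets are stable under $\rE$, and under left and right multiplication by elements of $M$ and by centralizing nets. Centralizing nets define elements of $M^\cU$, and $\|x\varphi^\cU - \varphi^\cU x\| = \lim_\cU\|x_i\varphi - \varphi x_i\|$ for every $x = (x_i)^\cU \in M^\cU$ (see \cite{AH12}).

Let $A \subset M$ be a unital C$^*$-subalgebra with $\rE(A) \subset A$. Consider the C$^*$-correspondence over $A$ generated by vectors $(\zeta_j)_{j \in I}$ with $\langle\zeta_i,a\zeta_j\rangle = \delta_{ij}\rE(a)$. Let $\mathcal F_A$ be its Fock module, with vacuum vector $\Omega$. The creation operators satisfy
\begin{equation}\label{eq-toeplitz}
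\ell_i^* a \ell_j = \delta_{ij}\rE(a) \qquad (a \in A).
\end{equation}
By Pimsner's theorem \cite{Pi97}, the C$^*$-algebra $\mathcal T_A$ generated by $A$ and the $\ell_j$ is universal for these relations. By \eqref{eq-toeplitz}, the kernel of the vacuum expectation $\mathcal T_A \to A$ is the closed span of the sets $A\ell_j\mathcal T_A$ and $\mathcal T_A\ell_j^*A$. We put $s_j = \ell_j + \ell_j^*$ and $\mathcal S_A = \mathrm C^*(A, s_j : j \in I)$. The subspace $\mathcal S_A\Omega$ is dense in $\mathcal F_A$.

First take $A = M$ and $I = \{0,1,2,\dots\}$, and let $\mathcal T_M$ act on the Hilbert space $\mathcal K = \mathcal F_M \otimes_M \rL^2(M)$. By \cite{Sh99}, the von Neumann algebra $\mathcal M$ generated by $M$ and $(s_j)_{j \geq 1}$ is $M_{\rL(\mathbb F_\infty)}$, and $(s_j)_{j \geq 1}$ is a free semicircular family generating $\rL(\mathbb F_\infty)$. The modular group of $(\mathcal M,\varphi)$ extends $\sigma$ and fixes each $s_j$. We write $\rE_M : \mathcal M \to M$ for the vacuum expectation. The spare operator $\ell_0$ satisfies $\ell_0^*x\ell_0 = \rE(x)$ for $x \in \mathcal M$. The moments are
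\begin{equation}\label{eq-moments}
\varphi(x_0 s_{j_1}x_1\cdots s_{j_k}x_k) = \sum_\pi \varphi(\rE_\pi(x_0,\dots,x_k)).
\end{equation}
Here $\pi$ runs over the noncrossing pairings that only join letters with equal indices, and $\rE_\pi$ is obtained by replacing the two letters of each pair by the brackets ``$\rE($'' and ``$)$''.

For any other $A$, we take $I = \{1,\dots,m\}$. Then $\mathcal T_A$ acts faithfully on $\mathcal K$, since it does so on the reducing subspace $\mathcal F_A \otimes_A \rL^2(M)$. Thus $\mathcal S_A \subset \mathcal M$ and $\rE_M(\mathcal S_A) = A$. Below, a \emph{polynomial} is a noncommutative polynomial in self-adjoint variables with coefficients in $M$, and $s = (s_1,\dots,s_m)$.

\subsection{A central limit theorem}

We will show that each of (ii) and (iii) implies the following condition, and that this condition implies (iv).

\begin{itemize}
\item[$(\ast)$] There is a net $(\mu_i)$ of finitely supported probability measures on a bounded set of self-adjoint elements of $M$, invariant under $a \mapsto -a$, such that for all $x,y \in M$, we have $\int axa\, d\mu_i(a) \to \rE(x)$ $\sigma$-weakly and
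$$\max_{a \in \operatorname{supp}\mu_i}\big(\|a\xi - \xi a\| + \|\rE(xay)\|_\varphi\big) \to 0.$$
\end{itemize}

\begin{prop}\label{prop-clt}
Assume $(\ast)$ and let $m \geq 1$. There are centralizing nets $(z_1^\lambda),\dots,(z_m^\lambda)$ of self-adjoint elements of $M$ of norm at most $3$ such that $\rE(P(z^\lambda)) \to \rE(P(s))$ $\ast$-strongly for every polynomial $P$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_l$ be independent random elements with laws $\mu_{i_1},\dots,\mu_{i_l}$, and denote the average by $\EE$. Write $\Lim = \lim_{i_1}\cdots\lim_{i_l}$, each limit being taken along a fixed cofinal ultrafilter. Consider a word $W = x_0a_{r_1}x_1\cdots a_{r_k}x_k$ in which each letter that occurs does so exactly twice, and let $\pi$ be the associated pairing. We claim that
\begin{equation}\label{eq-pairing}
\Lim \EE\,\varphi(W) = \begin{cases} \varphi(\rE_\pi(x_0,\dots,x_k)) & \text{if $\pi$ is noncrossing,} \\ 0 & \text{otherwise.}\end{cases}
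\end{equation}

We take the limits one at a time, starting with the largest index. Suppose that the pairs of index greater than $r$ do not cross and have been replaced by brackets $\rE(\cdots)$. Fix $i_1,\dots,i_{r-1}$ and one of the finitely many values of $(a_1,\dots,a_{r-1})$. If the two occurrences of $a_r$ lie within the same brackets, the expression has the form $\omega(a_rya_r)$, where $\omega \in M_*$ and $y \in M$ do not depend on $a_r$. Its average tends to $\omega(\rE(y))$, so this pair also becomes a bracket. Otherwise, the pair crosses a bracket, which contains exactly one occurrence of $a_r$. The innermost bracket around that occurrence has the form $\rE(xa_ry)$, with $x,y$ not depending on $a_r$. For any choice of $a_r \in \operatorname{supp}\mu_{i_r}$, this is a null net in $i_r$. The whole expression is obtained from it by operations that preserve null nets, so the limit is $0$. This proves \eqref{eq-pairing}.

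Now take $l = mn+1$ and put
$$Z_j = \frac1{\sqrt n}\sum_{r=(j-1)n+1}^{jn} a_r \qquad (1 \leq j \leq m).$$
Let $P$ be a polynomial. By $(\ast)$, we have
$$\EE\,\|\rE(P(Z))\|_\varphi^2 = \EE\,\varphi\big(P(Z)^*\rE(P(Z))\big) = \lim_{i_l}\EE\,\varphi\big(P(Z)^*a_lP(Z)a_l\big).$$
Expand the right-hand side into words. A word in which some letter occurs an odd number of times has average $0$. Among the others, those in which some letter occurs at least four times contribute $O(1/n)$ in total. Each pairing compatible with the indices $j$ appears with total weight $1 + O(1/n)$. By \eqref{eq-pairing} and \eqref{eq-moments},
$$\lim_{n\to\infty}\Lim\EE\,\|\rE(P(Z))\|_\varphi^2 = \varphi\big(P(s)^*s_{m+1}P(s)s_{m+1}\big) = \|\rE(P(s))\|_\varphi^2.$$
We apply this to $P - \rE(P(s))$, for which the right-hand side vanishes. We also have $\Lim\EE\,\|Z_j\xi - \xi Z_j\| = 0$ for every $n$. Choosing suitable samples, we get a net of deterministic self-adjoint tuples $Z^\lambda$, possibly not uniformly bounded, such that
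$$\|Z_j^\lambda\xi - \xi Z_j^\lambda\| \to 0 \quad \text{and} \quad \|\rE(P(Z^\lambda)) - \rE(P(s))\|_\varphi \to 0 \quad \text{for all } j \text{ and } P.$$

Put $z_j^\lambda = f(Z_j^\lambda)$, where $f(t) = \max(-3,\min(t,3))$. Since $f$ is $1$-Lipschitz, the joint spectral theorem for $Z_j^\lambda$ and $JZ_j^\lambda J$ shows that $(z_j^\lambda)$ is centralizing. For every $k \geq 1$, we have $|t - f(t)| \leq 3|t/3|^k$, and so
$$\limsup_\lambda\|(Z_j^\lambda - z_j^\lambda)P(Z^\lambda)\|_\varphi \leq 3^{1-k}\|s_j^kP(s)\|_\varphi \leq 3(2/3)^k\|P(s)\|_\varphi.$$
The left-hand side is therefore $0$. Since the $z_j^\lambda$ are uniformly bounded, induction on the degree gives $\|P(Z^\lambda) - P(z^\lambda)\|_\varphi \to 0$ for every $P$. Applying $\rE$, for both $P$ and $P^*$, finishes the proof.
\end{proof}

\subsection{Passing to the operator norm}

The next lemma glues a semicircular system defined on part of a Hilbert space to creation operators that supply the missing variance.

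\begin{lem}\label{lem-gluing}
Let $A$ be as above, with a unital representation on a Hilbert space $H$. Let $g$ be a positive contraction on $H$ that commutes with $A$. Let $\pi$ be a representation of $\mathcal S_A$ on $\overline{gH}$ that commutes with $g$ and extends the action of $A$. Assume that bounded operators $L_0,\dots,L_m$ on $H$ satisfy:
\begin{enumerate}[{\rm (a)}]
\item $L_i^*aL_j = \delta_{ij}\rE(a)(1-g)$ for $a \in A$, $1 \leq i \leq m$ and $0 \leq j \leq m$;
\item $L_i^*\pi(w)g^kL_j = 0$ for $w \in \mathcal S_A \cap \ker\rE_M$, $k \geq 1$ and $0 \leq i,j \leq m$.
\end{enumerate}
Then the action of $A$ extends to a representation $\theta$ of $\mathcal S_A$ on $H$ such that
$$\theta(s_j) = \pi(s_j)g^{1/2} + L_j + L_j^* \quad \text{and} \quad L_0^*\theta(x)L_0 = L_0^*\rE_M(x)L_0 \quad (x \in \mathcal S_A).$$
\end{lem}

\begin{proof}
Let $K \subset \overline{gH}$ be the closed span of the subspaces $g^kAL_jH$, where $k \geq 1$ and $0 \leq j \leq m$. It is invariant under $A$ and $g$, and it contains $g^{1/2}AL_jH$. By (b), the map $x\Omega\otimes\zeta \mapsto \pi(x)\zeta$ is a unitary from $\mathcal F_A \otimes_A K$ onto $H_1 = \overline{\operatorname{span}}\,\pi(\mathcal S_A)K$. It carries $1 \otimes g$ to $g$. Thus on $H_1$, the representation $\pi$ extends to a representation of $\mathcal T_A$ that commutes with $g$ and in which each $\ell_j^*$ vanishes on $K$.

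On $H_2 = \overline{gH}\ominus H_1$, the pair $(g,\pi)$ defines a representation of $\mathrm C[0,1]\otimes\mathcal S_A$. It is a direct summand of the restriction of a representation of $\mathrm C[0,1]\otimes\mathcal T_A$ on some larger Hilbert space $H_2 \oplus H'$. This extends the commuting actions of $A$ and $g$ to $\widetilde H = H \oplus H'$. Let $t_j$ be the image of $\ell_j$ on $H_1 \oplus H_2 \oplus H'$. Extend $t_j$ and $L_j$ by zero to $\widetilde H$, and put $T_j = g^{1/2}t_j + L_j$ for $1 \leq j \leq m$. Since $t_j^*K = 0$, condition (a) gives
$$T_i^*aT_j = \delta_{ij}\rE(a)(1-d^2) \quad \text{and} \quad T_j^*aL_0 = 0,$$
where $d$ is $0$ on $H$ and $(1-g)^{1/2}$ on $H'$. The operator $T_j + T_j^*$ leaves $H$ invariant and acts there as $\pi(s_j)g^{1/2} + L_j + L_j^*$.

Finally, write $\mathcal F_A \otimes_A \widetilde H = \widetilde H \oplus \widetilde H^\perp$, where the first summand is the vacuum level, and put
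$$T_j' = (T_j \oplus 0) + (\ell_j \otimes 1)(d \oplus 1).$$
The two terms take values in the $A$-invariant subspaces $\widetilde H$ and $\widetilde H^\perp$ respectively, and $d$ commutes with $A$. So the $T_j'$ satisfy \eqref{eq-toeplitz} and define a representation of $\mathcal T_A$. On $H$, we have $T_j' = T_j$ and $(T_j')^* = T_j^*$. Hence $H$ is invariant under $\mathcal S_A$, and we let $\theta$ be the restriction. Since $(T_j')^*AL_0H = 0$, the description of the kernel of the vacuum expectation gives $L_0^*\theta(w)L_0 = 0$ whenever $\rE_M(w) = 0$.
\end{proof}

Let $M_c$ be the C$^*$-algebra of all $x \in M$ for which $t \mapsto \sigma_t(x)$ is norm continuous. Let $\mathscr P \subset \mathcal M$ be the $\ast$-algebra generated by $M_c$ and $(s_j)_{j \geq 1}$. For $x \in \mathcal M$, let $\delta(x) = \|x - \rE_M(x)\|_\varphi$ be the distance from $x$ to $M$. We now move $s$ close to $M$ for this distance, while keeping control of operator norms.

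\begin{lem}\label{lem-step}
Assume $(\ast)$. Let $\mathscr Q$ be a finite set of polynomials in $m$ variables and let $\varepsilon > 0$. There are self-adjoint elements $S_1,\dots,S_m \in \mathscr P$ such that $\|\sigma_t(S_j) - S_j\| \leq \varepsilon$ for $|t| \leq 1$ and, for all $P \in \mathscr Q$,
$$\|P(S)\| \leq \|P(s)\| + \varepsilon, \qquad \|\rE(P(S)) - \rE(P(s))\| \leq \varepsilon, \qquad \delta(P(S)) \leq \varepsilon.$$
\end{lem}

\begin{proof}
Fix $0 < \kappa \leq 1$ with $13\kappa^{1/4} \leq \varepsilon$. Let $A \subset M$ be a separable unital C$^*$-subalgebra that contains the coefficients of $\mathscr Q$ and satisfies $\rE(A) \subset A$.

\emph{Step 1: an extension of $\mathcal S_A$.} Since $A$ is separable, Proposition \ref{prop-clt} provides self-adjoint centralizing sequences $z_1,\dots,z_m \in \ell^\infty(\N,M)$ of norm at most $3$ such that $\rE(P(z)) - \rE(P(s)) \in \fI$ for all $P$ with coefficients in $A$. Replacing $z_j$ by $\sigma_{h_\kappa}(z_j)$ changes it by an element of $\fI$. So we may assume that $\|\sigma_t(z_j) - z_j\| \leq 3\kappa|t|$.

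Let $\fA \subset \ell^\infty(\N,M)$ be the C$^*$-algebra generated by $A$, the $z_j$ and $\fI$. Then $\fI$ is an ideal of $\fA$, and $\rE(\fA) \subset \fA$. The state $(x_\nu) \mapsto \lim_\nu\varphi(x_\nu)$ is faithful on $\fA/\fI$, and it gives the generators the same moments as the faithful state $\varphi$ on $\mathcal S_A$. Hence there is a $\ast$-homomorphism $q$ from $\fA$ onto $\mathcal S_A$, with kernel $\fI$, such that
$$q|_A = \mathrm{id}, \qquad q(z_j) = s_j, \qquad q\circ\rE = \rE\circ q.$$
Put $\mathfrak W = \{w \in \fA : \rE(w) \in \fI\}$.

\emph{Step 2: cutoffs.} We adapt the construction of quasicentral approximate units \cite{Ar77}. In any C$^*$-algebra, a bounded net $(x_\lambda)$ such that $\|x_\lambda f\| \to 0$ for all $f$ in the algebra converges weakly to $0$. Let $(g_\lambda)$ be given by Lemma \ref{lem-unit}. For $x \in \fA$, this observation applies to $[g_\lambda,x]$ in $\fI$. For $w \in \mathfrak W$, it applies to $\rE(g_\lambda w)$ in $\fI \cap \ell^\infty(\N,D)$, because for $f$ in this algebra we have $\rE(g_\lambda w)f = \rE(g_\lambda wf)$ and $wf \in \fI$. By Mazur's lemma, finitely many expressions of the form
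$$[g,x] \ \ (x \in \fA), \qquad gx \ \ (x \in \fI), \qquad \rE(gw) \ \ (w \in \mathfrak W)$$
can therefore be made arbitrarily small in norm by a single $g \in \fG_\kappa$.

Let $\Lambda$ be the directed set of pairs $\alpha = (F,n)$, where $F$ is a finite subset of the unit ball of $\fA$ and $n \geq 1$. Given $\alpha$, choose $g_1,\dots,g_n \in \fG_\kappa$ one after the other. With the notation $e_r = 1 - g_r \in \fI$ and $c_r = g_r\rE(e_r^2)g_r \in \fI$, we require that all the following elements have norm at most $1/n$:
\begin{gather*}
[g_r,x] \ \ (x \in F), \qquad g_rx \ \ (x \in F\cap\fI), \qquad \rE(g_rw) \ \ (w \in F\cap\mathfrak W), \\
g_re_{r'} \quad \text{and} \quad g_rc_{r'} \quad (r' < r).
\end{gather*}
Expanding the squares gives
\begin{equation}\label{eq-small}
\Big\|\frac1n\sum_r c_r\Big\|^2 \leq \frac2n \quad \text{and} \quad \Big\|\frac1n\sum_r e_rg_r\Big\|^2 \leq \frac2n.
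\end{equation}
Put $g_\alpha = \frac1n\sum_r g_r$. If $r_1,\dots,r_k$ are distinct and $r$ is the largest of them, then $\|g_{r_1}\cdots g_{r_k} - g_r\| \leq (k-1)/n$. The proportion of $k$-tuples with a repetition is at most $k^2/n$. Thus
\begin{equation}\label{eq-vacuum}
\|\rE(g_\alpha^kw)\| \leq (k^2+k)/n \qquad (w \in F\cap\mathfrak W, \ k \geq 1).
\end{equation}

\emph{Step 3: gluing.} Write $\ell_{j,r} = \ell_{(j-1)n+r}$ and $s_{j,r} = s_{(j-1)n+r}$. In the C$^*$-algebra $\mathfrak B$ of bounded sequences of operators on $\mathcal K$, define for $1 \leq j \leq m$
\begin{gather*}
L_j^\alpha = \frac1{\sqrt n}\sum_r\ell_{j,r}e_r, \qquad Y_j^\alpha = \frac1{\sqrt n}\sum_r(s_{j,r} - g_rs_{j,r}g_r), \\
S_j^\alpha = g_\alpha^{1/4}z_jg_\alpha^{1/4} + Y_j^\alpha.
\end{gather*}
The coordinates of $S_j^\alpha$ are self-adjoint elements of $\mathscr P$. We have $\ell_{j,r} - g_r\ell_{j,r}g_r = \ell_{j,r}e_r + e_r\ell_{j,r}g_r$, and by \eqref{eq-toeplitz},
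$$\Big\|\frac1{\sqrt n}\sum_r e_r\ell_{j,r}g_r\Big\|^2 = \Big\|\frac1n\sum_r c_r\Big\|.$$
So \eqref{eq-small} gives $\lim_\alpha\|Y_j^\alpha - L_j^\alpha - (L_j^\alpha)^*\| = 0$. For $x \in \fA$, we also have
\begin{equation}\label{eq-covariance}
(L_i^\alpha)^*xL_j^\alpha = \frac{\delta_{ij}}n\sum_r e_r\rE(x)e_r, \qquad (L_i^\alpha)^*x\ell_0 = 0, \qquad \ell_0^*x\ell_0 = \rE(x).
\end{equation}

Take the quotient of $\ell^\infty(\Lambda,\mathfrak B)$ by the nets tending to $0$ in norm, and represent it faithfully and unitally on a Hilbert space $H$. We view $\mathfrak B$ as the constant nets. Let $g$ and $L_j$ be the classes of $(g_\alpha)$ and $(L_j^\alpha)$, and put $L_0 = \ell_0$. Since $g$ commutes with $\fA$ and $g\fI = 0$, the action of $\fA$ on $\overline{gH}$ factors through a representation $\pi$ of $\mathcal S_A$.

Condition (a) of Lemma \ref{lem-gluing} follows from \eqref{eq-covariance}: the $e_r$ asymptotically commute with $\rE(a) \in A$, uniformly in $r$, and $\frac1n\sum_r e_r^2 - (1 - g_\alpha) \to 0$ by \eqref{eq-small}. Condition (b) follows from \eqref{eq-covariance} and \eqref{eq-vacuum}, since $q^{-1}(\ker\rE_M) \subset \mathfrak W$. We obtain a representation $\theta$ of $\mathcal S_A$ that fixes $A$ and sends $s_j$ to the class of $(S_j^\alpha)$. It is contractive and satisfies $\ell_0^*\theta(x)\ell_0 = \rE(x)$. We can therefore fix $\alpha$ such that, in $\mathfrak B$,
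$$\|P(S^\alpha)\| \leq \|P(s)\| + \varepsilon \quad \text{and} \quad \|\rE(P(S^\alpha)) - \rE(P(s))\| \leq \varepsilon \qquad (P \in \mathscr Q).$$

\emph{Step 4: choice of a coordinate.} By \eqref{eq-toeplitz}, we have $\|\sum_{r=1}^n a_rs_{j,r}b_r\| \leq 2\sqrt n\max_r\|a_r\|\|b_r\|$ for $a_r,b_r \in M$. Also, $\|a^{1/4} - b^{1/4}\| \leq \|a-b\|^{1/4}$ for positive $a,b$. Hence for $|t| \leq 1$,
$$\|\sigma_t(S_j^\alpha) - S_j^\alpha\| \leq 6\kappa^{1/4} + 3\kappa + 4\kappa \leq \varepsilon.$$
Finally, each $S_j^\alpha - z_j$ is a null sequence in $\mathcal M$, and $z_j$ is centralizing in $(\mathcal M,\varphi)$. So $P(S^\alpha) - P(z)$ is null for every $P$. The coordinates of $P(z)$ lie in $M$, so we may take for $S$ any sufficiently late coordinate of $S^\alpha$.
\end{proof}

\begin{prop}\label{prop-norm}
Assume $(\ast)$. Let $\mathscr Q$ be a finite set of polynomials in one variable and let $\varepsilon > 0$. There is a self-adjoint $X \in M$ such that $\|\sigma_t(X) - X\| \leq \varepsilon$ for $|t| \leq 1$ and
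$$\|P(X)\| \leq \|P(s_1)\| + \varepsilon, \qquad \|\rE(P(X)) - \rE(P(s_1))\| \leq \varepsilon \qquad (P \in \mathscr Q).$$
\end{prop}

\begin{proof}
We may assume that $\mathscr Q$ contains the variable itself. Put $\varepsilon_k = 2^{-k-1}\varepsilon$. Starting from $X_0 = s_1$, we construct self-adjoint elements $X_k \in \mathscr P$ such that for all $P \in \mathscr Q$ and $|t| \leq 1$,
\begin{gather}
\|P(X_{k+1})\| \leq \|P(X_k)\| + \varepsilon_k, \quad \|\rE(P(X_{k+1}) - P(X_k))\| \leq \varepsilon_k, \label{eq-it1}\\
\delta(X_{k+1}) \leq \varepsilon_k, \quad \|X_{k+1} - \rE_M(X_k)\|_\varphi \leq \delta(X_k) + \varepsilon_k, \label{eq-it2}\\
\|\sigma_t(X_{k+1}) - X_{k+1}\| \leq \|\sigma_t(X_k) - X_k\| + \varepsilon_k. \label{eq-it3}
\end{gather}

Write $X_k = R(s_1,\dots,s_m)$, where $R$ is a self-adjoint polynomial with coefficients in $M_c$. We put $X_{k+1} = R(S)$, where $S$ is given by Lemma \ref{lem-step} for a small enough tolerance and the following polynomials. We include the variables, so that $\|S_j\| \leq 3$. To get \eqref{eq-it1}, we include $P\circ R$ for $P \in \mathscr Q$. To get \eqref{eq-it2}, we include $R$ and $(R - \rE_M(X_k))^2$.

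For \eqref{eq-it3}, let $R^t$ be obtained by applying $\sigma_t$ to the coefficients of $R$. Then $\sigma_t(X_k) = R^t(s)$ and $\sigma_t(X_{k+1}) = R^t(\sigma_t(S))$. The latter is close in norm to $R^t(S)$, uniformly for $|t| \leq 1$. Since the coefficients lie in $M_c$, the maps $t \mapsto R^t(Y)$ are uniformly equicontinuous in norm as $Y$ runs over the tuples of norm at most $3$. It is thus enough to include $R^t - R$ for $t$ in a sufficiently fine finite subset of $[-1,1]$.

The sequence $(X_k)$ is bounded by \eqref{eq-it1}. By \eqref{eq-it2}, the numbers $\|X_{k+1} - X_k\|_\varphi \leq 2\delta(X_k) + \varepsilon_k$ are summable. So $X_k$ converges strongly to a self-adjoint element $X \in \mathcal M$ with $\delta(X) = 0$, that is, $X \in M$. The required bounds follow from \eqref{eq-it1}, \eqref{eq-it3} and the $\sigma$-weak lower semicontinuity of the operator norm.
\end{proof}

\subsection{The implications}

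\begin{proof}[Proof of Theorem \ref{thm-main}]
Condition (i) is a special case of (ii).

$(\rm i) \Rightarrow (\rm iii)$ Write $u = (w_i)^\cU$ with $w_i$ unitary. Since $u$ commutes with $\varphi^\cU$ and with $D$, the family $(w_i)$ is $D$-centralizing along $\cU$. The identity $\rE^\cU(xuy) = \rE(xuy) = 0$, for $x,y \in M$, shows that $\rE$ is asymptotically diffuse. Any $x \in \rB(M,\rE)$ commutes with $u$, whereas freeness gives $\|ux - xu\|_\varphi^2 = 2\|x - \rE(x)\|_\varphi^2$. So $\rB(M,\rE) \subset D$. The reverse inclusion holds by definition.

$(\rm ii) \Rightarrow (\ast)$ We use an observation from \cite{HM25}. Either $N_\psi \neq \C1$, or $N$ is a type ${\rm III_1}$ factor and the centralizer of its ultrapower is a type ${\rm II_1}$ factor \cite[Lemma 5.3 and Proposition 4.24]{AH12}. In both cases, $N$ contains a bounded centralizing sequence of self-adjoint elements $c$ with $\psi(c) = 0$ and $\psi(c^2) = 1$.

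For each such $c$, write $c = (c_i)^\cU$ with $c_i$ self-adjoint and $\|c_i\| \leq \|c\|$. Let $x,y \in M$. By freeness, the expectation of $cxc$ onto $M$ is $\rE(x)$, and $\rE(xcy) = 0$. Along $\cU$, we thus have $c_ixc_i \to \rE(x)$ $\sigma$-weakly, $\|\rE(xc_iy)\|_\varphi \to 0$ and $\|c_i\varphi - \varphi c_i\| \to \|c\psi - \psi c\|$. Choosing first $c$ and then $i$, we obtain $(\ast)$ with measures that are uniform on $\{c_i,-c_i\}$.

$(\rm iii) \Rightarrow (\ast)$ For a unitary $v \in M$, put $\Ad(v)\zeta = v\zeta v^*$ on $\rL^2(M)$. We have
\begin{equation}\label{eq-ad}
\|\Ad(v)(x\xi) - vxv^*\xi\| \leq \|x\|\,\|\Ad(v)\xi - \xi\| \qquad (x \in M).
\end{equation}
Moreover, for a centralizing net of unitaries, $\|w_ix - xw_i\|_\varphi \to 0$ if and only if $\Ad(w_i)(x\xi) \to x\xi$. For a finite set $G \subset D\xi$ containing $\xi$ and for $\varepsilon > 0$, let $V(G,\varepsilon)$ be the set of unitaries $v$ such that $\|\Ad(v)\zeta - \zeta\| < \varepsilon$ for all $\zeta \in G$. Put
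$$\Sigma = \bigcap_{G,\varepsilon}\overline{\operatorname{conv}}\,\Ad(V(G,\varepsilon)),$$
with closures in the weak operator topology. Since $V(G,\varepsilon)^2 \subset V(G,2\varepsilon)$, this is a compact convex semigroup of contractions. Its elements fix $\overline{D\xi}$ pointwise, hence so do their adjoints. By \eqref{eq-ad}, they preserve the weakly compact convex set $\{x\xi : \|x\| \leq 1\}$.

Let $F$ be a finite subset of the unit ball of $M$. The orbit of $(x\xi)_{x \in F}$ under $\Sigma$ has a unique element of minimal norm. This element is fixed by $\Sigma$ and has the form $(y_x\xi)_{x \in F}$ with $y_x \in M$. If $(w_i)$ is a $D$-centralizing net of unitaries, every weak cluster point of $\Ad(w_i)$ lies in $\Sigma$. So $\Ad(w_i)(y_x\xi) \to y_x\xi$ weakly, and hence in norm. Thus $y_x \in \rB(M,\rE) = D$. As $(x - y_x)\xi$ is orthogonal to $D\xi$, we get $y_x = \rE(x)$.

Take $G = \{\xi\}\cup\rE(F)\xi$ and $\varepsilon > 0$. By Mazur's lemma, there is a random unitary $v$ with finitely many values, all in $V(G,\varepsilon)$, such that
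$$\|\EE\,\Ad(v)(x\xi) - \rE(x)\xi\| < \varepsilon \qquad (x \in F).$$
Let $v_1,v_2$ be independent copies of $v$. Since $\rE$ is asymptotically diffuse, there is a deterministic $w \in V(G,\varepsilon)$ such that every value of $U = v_1^*wv_2$ satisfies $\|\rE(xUy)\|_\varphi + \|\rE(xU^*y)\|_\varphi < \varepsilon$ for $x,y \in F$. We have $U \in V(G,3\varepsilon)$. Averaging first over $v_2$ in the first expression below and over $v_1$ in the second, and using \eqref{eq-ad}, we obtain
$$\|\EE\,UxU^* - \rE(x)\|_\varphi \leq 6\varepsilon, \qquad \|\EE\,U^*xU - \rE(x)\|_\varphi \leq 6\varepsilon \qquad (x \in F).$$
Let $\gamma$ be an independent uniform fourth root of unity and put $a = (\gamma U + \bar\gamma U^*)/\sqrt2$. Then $\EE\,axa = \frac12\EE(UxU^* + U^*xU)$. The laws of these elements, indexed by $(F,\varepsilon)$, satisfy $(\ast)$.

$(\ast) \Rightarrow (\rm iv)$ Proposition \ref{prop-norm} gives a bounded net of self-adjoint elements $X_i \in M$ such that $\sup_{|t|\leq1}\|\sigma_t(X_i) - X_i\| \to 0$ and, for every polynomial $P$,
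$$\limsup_i\|P(X_i)\| \leq \|P(s_1)\|, \qquad \|\rE(P(X_i)) - \rE(P(s_1))\| \to 0.$$
For every $k \geq 1$, we get $\liminf_i\|P(X_i)\|^{2k} \geq \varphi(|P(s_1)|^{2k})$. Since $\varphi$ is faithful, $\|P(X_i)\| \to \|P(s_1)\|$.

Let $f$ be $2\pi$ times the distribution function of the semicircle law. Then $e^{\ri f(s_1)}$ is a Haar unitary generating the same von Neumann algebra as $s_1$, and we identify it with $u$. By polynomial approximation, the unitaries $e^{\ri f(X_i)}$ satisfy the last two limits in (iv), and $\|\sigma_t(f(X_i)) - f(X_i)\| \leq (1+|t|)\varepsilon_i$ for all $t$, with $\varepsilon_i \to 0$. The self-adjoint elements
$$y_i = \frac1{\sqrt\pi}\int_\R e^{-t^2}\sigma_t(f(X_i))\,dt$$
are entire analytic, and $\sigma_z(y_i)$ is obtained by replacing $e^{-t^2}$ with $e^{-(t-z)^2}$. So $\|\sigma_z(y_i) - f(X_i)\| \to 0$ uniformly on compact subsets of $\C$. We take $u_i = e^{\ri y_i}$.

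$(\rm iv) \Rightarrow (\rm i)$ Since $\xi u_i = \sigma_{-\ri/2}(u_i)\xi$, the net $(u_i)$ is centralizing. Along a cofinal ultrafilter $\cU$, it defines a unitary $v$ in the centralizer of $\varphi^\cU$, and $\rE^\cU(P(v)) = \rE(P(u))$ for all $P$. Both states being faithful and normal, the map $P(u) \mapsto P(v)$ extends to a normal state-preserving embedding $M_{\rL(\Z)} \subset M^\cU$, on which $\rE^\cU$ agrees with $\rE$. Its range is globally invariant under the modular group, so Takesaki's theorem provides a state-preserving expectation onto it.
\end{proof}

\section{Proofs of Theorem \ref{thm-bicentralizer} and Corollary \ref{cor}}

The bicentralizer $\rB(M,\varphi)$ is a $\sigma$-invariant von Neumann subalgebra of $(M_\varphi)'\cap M$ \cite{Ha85}. In particular, it is the range of a $\varphi$-preserving expectation. We first record two consequences of known theorems.

\begin{lem}\label{lem-abelian}
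For every $\mathrm W^*$-probability space, $\rB(M,\varphi)$ is abelian.
\end{lem}

\begin{proof}
It suffices to show that every $\sigma$-invariant von Neumann subalgebra $Q \subset \rB(M,\varphi)$ with separable predual is abelian. Centralizing nets of $Q$ are centralizing in $M$, so $\rB(Q,\varphi) = Q$. Disintegrate $(Q,\varphi)$ over its center into factors $(Q_x,\varphi_x)$. Choose a countable set $\Gamma$ of unitaries of $Q$ whose fibers are strongly dense in the unitary group of $Q_x$ for almost every $x$.

Suppose that for some $b \in \Gamma$, the relation $b_x \in \rB(Q_x,\varphi_x)$ does not hold almost everywhere. Then there are $\varepsilon > 0$ and a set $Y$ of positive measure such that for all $n \geq 1$ and $x \in Y$, some $v \in \Gamma$ satisfies
$$\|v_x\varphi_x - \varphi_xv_x\| < 1/n \quad \text{and} \quad \|v_xb_x - b_xv_x\|_{\varphi_x} > \varepsilon.$$
Over each $x \in Y$, take the first such $v$ in an enumeration of $\Gamma$, and take $1$ outside $Y$. This defines a centralizing sequence of unitaries of $Q$ that contradicts $b \in \rB(Q,\varphi)$.

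Hence $\rB(Q_x,\varphi_x) = Q_x$ almost everywhere, and so $\varphi_x$ has trivial centralizer. By \cite[Lemma 5.3]{AH12}, $Q_x$ is either $\C$ or a type ${\rm III_1}$ factor. The second case is excluded, because separable type ${\rm III_1}$ factors have trivial bicentralizer \cite[Theorem C]{HM26}.
\end{proof}

\begin{lem}\label{lem-matrix}
Assume that $M$ has no type ${\rm I}$ summand. For all $n \geq 1$ and $\varepsilon > 0$, there is a unital copy of $\mathbf M_n(\C)$ in $M$ whose unitaries $v$ all satisfy $\|v\varphi - \varphi v\| \leq \varepsilon$.
\end{lem}

\begin{proof}
We show that $\varphi$ is a norm limit of positive functionals that each commute with a unital copy of $\mathbf M_n(\C)$. We may treat the summands of type ${\rm II}$ and ${\rm III}$ separately. In type ${\rm II}$, approximate the density of $\varphi$ with respect to a semifinite trace by $\sum_l c_lp_l$, where $(p_l)$ is a finite partition of $1$ into projections. Each corner $p_lMp_l$ contains a unital copy of $\mathbf M_n(\C)$, and we take their diagonal sum.

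In type ${\rm III}$, let $\tau$ and $\theta$ be the trace and the dual action on the continuous core, and let $Z$ be its center. For $\omega \in M_*^+$ with Haagerup density $h_\omega$, put $\widehat\omega(z) = \tau(1_{(1,\infty)}(h_\omega)z)$ for $z \in Z$. The main theorem of Haagerup--St{\o}rmer \cite{HS90} states that $\inf_v\|v\omega v^* - \omega'\| = \|\widehat\omega - \widehat{\omega'}\|$, where $v$ runs over the unitaries of $M$, and that the range of $\omega \mapsto \widehat\omega$ is
$$\{\chi \in Z_*^+ : \chi\circ\theta_t \geq e^{-t}\chi \text{ for all } t \geq 0\}.$$
This set is $\theta$-invariant, so there is $\omega$ with $\widehat\omega = \widehat\varphi\circ\theta_{\log n}$. Choose isometries $v_1,\dots,v_n \in M$ with $\sum_j v_jv_j^* = 1$, and put $\omega' = \frac1n\sum_j v_j\omega v_j^*$. Then $\omega'$ commutes with the matrix units $v_jv_k^*$. The relations $\theta_t(h_\omega) = e^{-t}h_\omega$ and $\tau\circ\theta_t = e^{-t}\tau$ give
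$$\widehat{\omega'}(z) = n\tau(1_{(n,\infty)}(h_\omega)z) = \widehat\omega(\theta_{-\log n}(z)) = \widehat\varphi(z).$$
So $\varphi$ is a norm limit of unitary conjugates of $\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bicentralizer}]
Suppose that $M$ has no type ${\rm I}$ summand, and put $D = \rB(M,\varphi)$. Every centralizing net of unitaries is $D$-centralizing, so $\rB(M,\rE) = D$. It remains to check that $\rE$ is asymptotically diffuse.

Take a copy of $\mathbf M_n(\C)$ as in Lemma \ref{lem-matrix}, contractions $x,y \in M$ and a character $\chi$ of $D$. The functional $v \mapsto \chi(\rE(xvy))$ on $\mathbf M_n(\C)$ has norm at most $1$, so it equals $\operatorname{Tr}(T\,\cdot)$ with $\operatorname{Tr}(T^*T) \leq 1$. For the Haar measure on the unitary group, we have $\int|\operatorname{Tr}(Tv)|^2\,dv = \operatorname{Tr}(T^*T)/n$. Since $D$ is abelian by Lemma \ref{lem-abelian} and $\chi$ is arbitrary, it follows that
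$$\int\|\rE(xvy)\|_\varphi^2\,dv = \int\|\rE(xvy)^*\|_\varphi^2\,dv \leq \frac1n.$$
Summing over finitely many pairs $(x,y)$, with $n$ large and $\varepsilon$ small, we obtain the required net. By Theorem \ref{thm-main}, $(M,\varphi)$ is selfless over $D$.

Conversely, suppose that $(M,\varphi)$ is selfless over some subalgebra $D$. Theorem \ref{thm-main} gives $\rB(M,\varphi) \subset \rB(M,\rE) = D$. Since $(\ast)$ holds, Proposition \ref{prop-clt} with $m = 2$ yields a unital copy of $\rL(\mathbb F_2)$ in the centralizer of some ultrapower $(M,\varphi)^\cU$. A nonzero abelian projection of $M$ would remain abelian in $M^\cU$ and give a type ${\rm I}$ summand $M^\cU z$. The type ${\rm II_1}$ factor $\rL(\mathbb F_2)z$ would be the range of a faithful normal conditional expectation on $M^\cU z$. This is impossible, because such a range is again of type ${\rm I}$ \cite{To59}.
\end{proof}

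\begin{proof}[Proof of Corollary \ref{cor}]
In the type ${\rm III}_\lambda$ case, we have $(M_\varphi)'\cap M = \C1$ \cite{Co73}, so the bicentralizer is trivial. In the type ${\rm III_1}$ case, it is trivial by \cite{HM26}. (This does not require separability: by Lemma \ref{lem-abelian}, it lies in the center of the centralizer of an ultrapower, which is a factor by \cite[Proposition 4.24]{AH12}.) Theorems \ref{thm-main} and \ref{thm-bicentralizer} now give (iv) with $D = \C1$. In the periodic case, we may define $y_i$ in the proof of $(\ast) \Rightarrow (\rm iv)$ as the average of $\sigma_t(f(X_i))$ over one period. Then $u_i \in M_\varphi$.

For $v$ entire analytic and $a \geq 0$, we have $\varphi(v^*av) \leq \|\sigma_{\ri/2}(v)\|^2\varphi(a)$. Applied to $u_i$ and $u_i^*$, this gives $e^{-\varepsilon}\varphi \leq u_i\varphi u_i^* \leq e^\varepsilon\varphi$ for large $i$. If $\varphi(x) = 0$, the elements $u^kxu^{-k}$ are centered and $\ast$-free. Voiculescu's inequality (see \cite{Ju05}) then gives $\|\sum_{k=1}^n u^kxu^{-k}\| \leq (1 + 2\sqrt n)\|x\|$. Since $1 + 2\sqrt n < 4\sqrt n$, we may take $v = u_i$ for $i$ large enough.
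\end{proof}

\begin{remark}
In Theorem \ref{thm-main}(iii), asymptotic diffuseness cannot be replaced by the assumption that $D'\cap M$ is of type ${\rm II_1}$. Let $Q$ be a full type ${\rm II_1}$ factor, let $M = (Q \ovt Q)\rtimes\Z/2\Z$ with the flip implemented by a unitary $\varsigma$, and let $D = 1 \otimes Q$. Then $D'\cap M = Q \otimes 1$ and $\rB(M,\rE) = D$. By spectral gap, every $D$-centralizing net of unitaries $(w_i)$ lies asymptotically in $Q \otimes 1$. Hence $\|\rE(\varsigma w_i\varsigma)\|_2 \to 1$, and $M$ is not selfless over $D$.
\end{remark}

\end{document}
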